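\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\io}{\int_\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Chemotaxis(-fluid) systems with logarithmic sensitivity:\\
short proofs of generalized solvability and eventual smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For the chemotaxis--Navier--Stokes system with sensitivity $\chi/c$ and consumption term $-nf(c)$, Fuest constructed global generalized solutions when $f(0)=f'(0)=0$ and either the domain is planar or the fluid is absent. He also showed that the planar solutions eventually become smooth and stabilize. We give short proofs of both theorems.

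The existence proof avoids strong convergence of $\nabla\ln c$ along the approximation. As a result it does not need $f'(0)=0$, and it covers $f(c)=c$ in every dimension. The proof of eventual smoothness uses one quadratic inequality on short time intervals in place of a conditional energy functional.

\smallskip\noindent
\textbf{AMS Classification (2020):} 35K55 (primary); 35B40, 35B65, 35D99, 35Q35, 92C17 (secondary)
\end{abstract}

\section{Introduction}
In a smooth bounded domain $\Omega\subset\R^N$ we study the problem
\begin{equation}\label{prob}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot(\frac nc\nabla c) &\text{in }\Omega\times(0,\infty),\\
c_t+u\cdot\nabla c=\Delta c-nf(c) &\text{in }\Omega\times(0,\infty),\\
u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0 &\text{in }\Omega\times(0,\infty),\\
\partial_\nu n=\partial_\nu c=0,\ u=0 &\text{on }\partial\Omega\times(0,\infty),\\
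(n,c,u)(\cdot,0)=(n_0,c_0,u_0) &\text{in }\Omega.
\end{cases}
\end{equation}
In this variant of the model from \cite{Tuval}, bacteria of density $n$ swim up the gradient of an oxygen concentration $c$, use up the oxygen, and set the surrounding fluid in motion by their weight. The factor $\frac1c$ goes back to \cite{KS} and expresses that the cells sense relative differences. It is also the main analytic obstacle, because consumption drives $c$ towards zero.

The large-data theory of \eqref{prob} works with generalized solutions of the kind introduced in \cite{Win15}; see \cite{Survey} for an overview. For $f(c)=c$ and $N=2$, such solutions were found without fluid in \cite{Win16}, with a Stokes fluid in \cite{Wang}, and with a Navier--Stokes fluid in \cite{Liu}. For $f(c)=c$ and $N\ge3$, solutions were obtained without fluid under radial symmetry \cite{Win18} or after adding a superlinear damping term \cite{LL,FuestGrad}. Fuest \cite{Fuest} dispensed with both symmetry and damping by assuming $f'(0)=0$. The present paper simplifies his work.

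\paragraph{Main result I: Existence.}
We assume
\begin{equation}\label{f}
f\in C^1([0,\infty)),\qquad f\ge0,\qquad f(0)=0
\end{equation}
and
\begin{equation}\label{init}
\begin{cases}
0\le n_0\in L^1(\Omega)&\text{with } m:=\io n_0>0,\\
c_0\in L^\infty(\Omega)&\text{with } c_0\ge\delta\text{ for some }\delta>0,\\
u_0\in L^2(\Omega;\R^N)&\text{with }\nabla\cdot u_0=0\text{ in the sense of distributions}.
\end{cases}
\end{equation}

\begin{theorem}\label{th1}
Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain, let $\chi>0$ and $\phi\in W^{2,\infty}(\Omega)$, and assume \eqref{f} and \eqref{init}. Suppose that $N=2$, or that $u_0\equiv0$ and $\phi\equiv0$. Then \eqref{prob} has a global generalized solution $(n,c,u)$ in the sense of Definition~\ref{def}. If $u_0\equiv0$ and $\phi\equiv0$, then $u\equiv0$.
\end{theorem}

This contains \cite[Theorem~1.1]{Fuest}, which has the same solution concept and the further hypotheses $f'(0)=0$, $f>0$ on $(0,\infty)$, $n_0>0$ and $\ln n_0\in L^1(\Omega)$. We know of no earlier large-data result for $f(c)=c$ and $N\ge3$ without symmetry or damping.

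The difficulty is to pass to the limit in the product $\nabla\ln(n+1)\cdot\nabla\ln c$, whose factors are only bounded in $L^2$. In \cite{Fuest} the second factor is shown to converge strongly. This takes an energy argument for the limit equation and a separate estimate on the set where $c$ is small, and the latter needs $f'(0)=0$. We use neither. Instead we replace $\ln(n+1)$ by
\[
\frac{1-(n+1)^{-\theta}c^{\theta^2}}{\theta},
\]
which tends to $\ln(n+1)$ as $\theta\searrow0$ and satisfies the same equation up to a weight and an error $O(\theta)$. The weight contains a positive power of $c$, so strong convergence of $\nabla c$ is enough. That convergence follows by subtracting two approximate equations. We also choose a regularization whose global solvability reduces to linear theory.

The gradient estimates we start from are those of \cite{Win16}. The use of $\io c\ln(n+1)$ to control the consumption term follows \cite{HLP} and \cite[Lemma~3.9]{Fuest}. Products of powers of $n$ and $c$ appear as renormalizations in \cite{LW}, removable truncations in several unknowns in \cite{Fischer}, and strong convergence of weighted gradients in \cite{FuestGrad}. The new step is Lemma~\ref{lm:super}.

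\paragraph{Main result II: Eventual smoothness.}
In the plane we recover \cite[Theorem~1.2]{Fuest}. For $f(c)=c$, conclusions of this type were obtained for small mass in \cite{Black,Liu}.

\begin{theorem}\label{th2}
In the situation of Theorem~\ref{th1}, let $N=2$, $f'(0)=0$ and $f>0$ on $(0,\infty)$. Then for the solution constructed there one can find $t_\star>0$ and $P\in C^{1,0}(\Ob\times[t_\star,\infty))$ such that $n,c,u$ belong to $C^{2,1}(\Ob\times[t_\star,\infty))$ and the first four lines of \eqref{prob} hold pointwise for $t\ge t_\star$. Moreover,
\begin{equation}\label{stab}
\|n(\cdot,t)-\ol n_0\|_{C^2(\Ob)}+\|c(\cdot,t)\|_{C^2(\Ob)}+\|u(\cdot,t)\|_{C^2(\Ob)}\to0\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

The proof in \cite{Fuest} constructs a conditional energy functional with four summands, shows that each of them becomes small, and then runs an eight-step bootstrap. We show that the basic dissipation is small on \emph{every} late time interval. It then suffices to propagate regularity for a short time, which one inequality in the style of Kato \cite{Kato} achieves. This follows the pattern of Leray's argument \cite{Leray} for the Navier--Stokes equations. We do not revisit the small-data byproduct \cite[Theorem~1.3]{Fuest}.

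\paragraph{Plan of the paper.}
Section~\ref{sec:pre} proves two inequalities that are needed only for $N=2$. Theorem~\ref{th1} is proved in Section~\ref{sec:ex} and Theorem~\ref{th2} in Section~\ref{sec:ev}.

\paragraph{Notation.}
We write $\ol\psi=\frac1{|\Omega|}\io\psi$, $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$, $Q_T=\Omega\times(0,T)$ and $\iint=\int_0^\infty\!\io$. The space $V$ consists of the solenoidal fields in $W_0^{1,2}(\Omega;\R^N)$, and $A$ is the Stokes operator in $L^2$. Unless stated otherwise, constants $C$ may change from line to line but do not depend on the approximation index $j$.

\section{Preliminaries: Two consequences of Trudinger's inequality}\label{sec:pre}
The following estimates are essentially due to Heihoff \cite{Heihoff}, who proved \eqref{jensen} by a variational argument. A Taylor expansion suffices.

\begin{lemma}\label{lm:TM}
Let $N=2$. There is $\Lambda>0$ such that all $v,\psi\in W^{1,2}(\Omega)$ satisfy
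\begin{gather}
0\le\E(v):=\ln\ol{e^v}-\ol v\le\Lambda\|\nabla v\|_2^2,\label{jensen}\\
\io e^v(\psi-\ol\psi)\le4\Lambda\Big(\io e^v\Big)\|\nabla v\|_2\|\nabla\psi\|_2.\label{dual}
\end{gather}
\end{lemma}
\begin{proof}
Both claims are trivial for constant $v$, and $\E\ge0$ is Jensen's inequality. Trudinger's inequality \cite{Trudinger} gives $\alpha,C>0$ such that $\io e^{2\alpha\xi^2}\le C$ whenever $\ol\xi=0$ and $\|\nabla\xi\|_2=1$. Write $v-\ol v=s\xi$ with such a $\xi$ and $s=\|\nabla v\|_2$. From $e^x\le1+x+x^2e^{|x|}$ and $s|\xi|\le\alpha\xi^2+\frac{s^2}{4\alpha}$ we get
\[
\ol{e^{s\xi}}\le1+s^2e^{s^2/(4\alpha)}\,\ol{\xi^2e^{\alpha\xi^2}}\le(1+Cs^2)e^{s^2/(4\alpha)}\le e^{\Lambda s^2},
\]
which is \eqref{jensen}. In \eqref{dual} we may assume $\ol\psi=0$ and, by homogeneity, $\|\nabla\psi\|_2=s$. Jensen's inequality for the probability density $e^v/\io e^v$ then gives
\[
\frac{\io e^v\psi}{\io e^v}\le\ln\ol{e^{v+\psi}}-\ln\ol{e^v}\le\E(v+\psi)\le4\Lambda s^2.\qedhere
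\]
\end{proof}

\section{Existence of global generalized solutions}\label{sec:ex}
We work under the hypotheses of Theorem~\ref{th1}. Replacing $c$ by $c/M$ and $f$ by $f(M\,\cdot)/M$ with $M=\|c_0\|_\infty$, we may assume $\delta\le c_0\le1$. We put $g(s)=f(s)/s$ and $G=\sup_{(0,1]}g$, which is finite by \eqref{f}.

\subsection{The notion of solution}
For given $n\ge0$ and $c>0$ we abbreviate
\begin{equation}\label{vwJ}
v=\ln(n+1),\qquad w=\ln c,\qquad J=\nabla v-\chi\frac n{n+1}\nabla w,
\end{equation}
and we use the same letters with an index when $n$ and $c$ carry one. In this notation, \cite[Definition~3.1]{Fuest} reads as follows.

\begin{definition}\label{def}
Let $n\in L^\infty((0,\infty);L^1(\Omega))$, $c\in L^\infty(\Omega\times(0,\infty))$ and $u\in L^2_\loc([0,\infty);V)$, with $n\ge0$ and $c>0$ a.e.\ and $v,w\in L^2_\loc([0,\infty);W^{1,2}(\Omega))$. The triple $(n,c,u)$ is a \emph{global generalized solution} of \eqref{prob} if $\io n(\cdot,t)\le m$ for a.e.\ $t>0$ and
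\begin{align}
-\iint v(\varphi_t+u\cdot\nabla\varphi)-\io v_0\varphi(\cdot,0)&\ge\iint J\cdot(\varphi\nabla v-\nabla\varphi),\label{weak:n}\\
-\iint c(\varphi_t+u\cdot\nabla\varphi)-\io c_0\varphi(\cdot,0)&=-\iint\nabla c\cdot\nabla\varphi-\iint nf(c)\varphi,\label{weak:c}\\
-\iint u\cdot\varphi_t-\io u_0\cdot\varphi(\cdot,0)&=\iint(u\otimes u-\nabla u):\nabla\varphi+\iint n\nabla\phi\cdot\varphi.\label{weak:u}
\end{align}
In \eqref{weak:n} and \eqref{weak:c}, $\varphi$ ranges over $C_c^\infty(\Ob\times[0,\infty))$, with $\varphi\ge0$ in \eqref{weak:n}. In \eqref{weak:u} it ranges over the solenoidal fields in $C_c^\infty(\Omega\times[0,\infty);\R^N)$.
\end{definition}

\subsection{Regularized problems}
Choose $0\le n_{0j}\in C_c^\infty(\Omega)$ with $\io n_{0j}=m$ and $c_{0j}\in\delta+C_c^\infty(\Omega)$ with $\delta\le c_{0j}\le1$, such that $(n_{0j},c_{0j})\to(n_0,c_0)$ in $L^1(\Omega)$ and a.e. If $N=2$, let $\Pi_j$ be the $L^2$-orthogonal projection onto the span of the first $j$ eigenfunctions of $A$, which are smooth. If $N\ge3$, let $\Pi_j=0$. We consider
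\begin{equation}\label{approx}
\begin{cases}
n_{jt}+u_j\cdot\nabla n_j=\Delta n_j-\chi\nabla\cdot(n_j\nabla\ln c_j),\\
c_{jt}+u_j\cdot\nabla c_j=\Delta c_j-h_j,& h_j:=\min\{n_j,j\}f(c_j),\\
u_{jt}+Au_j=\Pi_j\big(n_j\nabla\phi-(u_j\cdot\nabla)u_j\big),& u_j=\Pi_ju_j,
\end{cases}
\end{equation}
with $\partial_\nu n_j=\partial_\nu c_j=0$ and initial data $(n_{0j},c_{0j},\Pi_ju_0)$.

We use the following linear theory \cite[Chapter~IV, \S\S5 and 9]{LSU}. If $b,d,H\in L^q(Q_T)$ with $q>N+2$, the Neumann problem for $\psi_t=\Delta\psi+b\cdot\nabla\psi+d\psi+H$ with smooth compatible initial data has a unique solution in $W^{2,1}_q(Q_T)$, bounded in terms of the norms of the data. The functions $\psi$ and $\nabla\psi$ are then H\"older continuous. If $b,d,H$ are H\"older continuous, so are $\psi_t$ and $D^2\psi$.

\begin{lemma}\label{lm:approx}
For each $j\in\N$, problem \eqref{approx} has a global classical solution with $n_j\ge0$, $\io n_j=m$ and $0<c_j\le1$. If $u_0\equiv0$ and $\phi\equiv0$, then $u_j\equiv0$.
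\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of nonnegative $\tilde n\in C^0(\Ob\times[0,\infty))$ with $\io\tilde n(\cdot,t)=m$ for all $t$. It is convex and closed under locally uniform convergence. Given $\tilde n\in\mathcal K$, put $\tilde n$ in place of $n_j$ in the last two equations and solve for $u,c,n$ in this order. The following bounds on $Q_T$ depend on $j$ and $T$, but not on $\tilde n$.

The third equation is an ODE whose forcing is bounded in terms of $m$ and whose quadratic term does not contribute to the energy. So it has a unique global solution $u$, bounded in $C^1(\ol{Q_T})$, which vanishes if $u_0$ and $\phi$ do. The second equation has a unique solution $c$ between the subsolution $\delta e^{-jGt}$ and the supersolution $1$. Hence $c$ and $\ln c$ are bounded in $W^{2,1}_q(Q_T)$ for all $q<\infty$. The first equation is now linear, and its unique solution $n$ is bounded in the same spaces. It is nonnegative and has mass $m$.

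Thus $\tilde n\mapsto n$ maps $\mathcal K$ into a compact subset of $\mathcal K$, and it is continuous by the above bounds and uniqueness. The Schauder--Tychonoff theorem gives a fixed point. For this fixed point the H\"older theory applies first to $c$ and then to $n$.
\end{proof}

\subsection{A priori estimates and compactness}
We have $v_j\ge0\ge w_j$ and $\io h_j/c_j\le Gm$. Dividing the first two equations in \eqref{approx} by $n_j+1$ and $c_j$ yields
\begin{align}
v_{jt}+u_j\cdot\nabla v_j&=\nabla\cdot J_j+J_j\cdot\nabla v_j,\label{eq:v}\\
w_{jt}+u_j\cdot\nabla w_j&=\Delta w_j+|\nabla w_j|^2-h_j/c_j,\label{eq:w}
\end{align}
with $J_j\cdot\nu=\partial_\nu w_j=0$ on $\partial\Omega$. We set
\[
\D_j=\|\nabla v_j\|_2^2+\|\nabla w_j\|_2^2+\|\nabla u_j\|_2^2.
\]

\begin{lemma}\label{lm:apriori}
For each $T>0$ there is $C>0$ such that
\[
\sup_{(0,T)}\big(\|v_j\|_1+\|w_j\|_1+\|u_j\|_2\big)+\int_0^T\D_j+\int_{Q_T}h_jv_j\le C\qquad\text{for all }j.
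\]
If $N=2$, then also $\int_{Q_T}n_jv_j\le C$.
\end{lemma}
\begin{proof}
Integrating \eqref{eq:w} and \eqref{eq:v} over $\Omega$ gives
\begin{equation}\label{ddt:vw}
\ddt\io w_j=\|\nabla w_j\|_2^2-\io\frac{h_j}{c_j},\qquad
\ddt\io v_j\ge\frac12\|\nabla v_j\|_2^2-\frac{\chi^2}2\|\nabla w_j\|_2^2.
\end{equation}
Since $w_j\le0$ and $w_{0j}\ge\ln\delta$, the first relation yields the bounds for $w_j$. Since $0\le\io v_j\le m$, the second then yields those for $v_j$. Next,
\[
\ddt\io c_jv_j+\io h_jv_j=\io\big(c_jJ_j\cdot\nabla v_j-(J_j+\nabla v_j)\cdot\nabla c_j\big)\le C\big(\|\nabla v_j\|_2^2+\|\nabla w_j\|_2^2\big),
\]
because $c_j\le1$ and $|\nabla c_j|\le|\nabla w_j|$. As $0\le\io c_jv_j\le m$, this bounds $\int_{Q_T}h_jv_j$.

Now let $N=2$. We apply \eqref{dual} with $e^{v_j}=n_j+1$. The choice $\psi=v_j$ gives $\io n_jv_j\le C(1+\|\nabla v_j\|_2^2)$. For $\zeta\in V$ the function $\psi=\pm\nabla\phi\cdot\zeta$ has mean zero, so
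\begin{equation}\label{force}
\Big|\io n_j\nabla\phi\cdot\zeta\Big|\le C\|\nabla v_j\|_2\|\nabla\zeta\|_2.
\end{equation}
Testing the fluid equation with $u_j$ therefore gives $C_1>0$ such that
\begin{equation}\label{ddt:u}
\ddt\|u_j\|_2^2+\|\nabla u_j\|_2^2\le C_1\|\nabla v_j\|_2^2\qquad\text{in }(0,\infty).
\end{equation}
The remaining bounds follow.
\end{proof}

\begin{lemma}\label{lm:limit}
There is a triple $(n,c,u)$ with the regularity, sign and mass properties of Definition~\ref{def} such that, along a subsequence and for every $T>0$,
\begin{alignat}{2}
(v_j,w_j,c_j,u_j)&\to(v,w,c,u)&\quad&\text{in $L^2(Q_T)$ and a.e.},\label{conv:strong}\\
(\nabla v_j,\nabla w_j,\nabla u_j)&\rightharpoonup(\nabla v,\nabla w,\nabla u)&&\text{in $L^2(Q_T)$},\label{conv:weak}\\
h_j&\to nf(c)&&\text{in $L^1(Q_T)$}.\label{conv:h}
\end{alignat}
If $N=2$, then $n_j\to n$ in $L^1(Q_T)$. Moreover, \eqref{weak:c} and \eqref{weak:u} hold.
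\end{lemma}
\begin{proof}
By Lemma~\ref{lm:apriori}, $v_j,w_j,u_j$ are bounded in $L^2((0,T);W^{1,2}(\Omega))$. By \eqref{eq:v} and \eqref{eq:w}, $v_{jt}$ and $w_{jt}$ are bounded in $L^1((0,T);(W^{N+1,2}(\Omega))^*)$. If $N=2$, then $u_{jt}$ is bounded in $L^2((0,T);V^*)$. This follows from \eqref{force}, the inequality $\|u_j\otimes u_j\|_2\le C\|u_j\|_2\|\nabla u_j\|_2$, and the fact that $\Pi_j$ is a contraction on $V$. The Aubin--Lions lemma \cite[Corollary~4]{Simon} and a diagonal argument give \eqref{conv:strong} and \eqref{conv:weak}, where $n:=e^v-1\ge0$ and $c:=e^w\in(0,1]$. Fatou's lemma gives the mass inequality.

For measurable $S\subset Q_T$ and $k>0$, splitting $S$ at the level $n_j=k$ shows
\[
\int_Sh_j\le Gk|S|+\frac C{\ln(k+1)}.
\]
So $(h_j)$ is uniformly integrable, and Vitali's theorem gives \eqref{conv:h}. For $N=2$ the same argument applies to $(n_j)$.

Since $\nabla c_j=c_j\nabla w_j\rightharpoonup c\nabla w=\nabla c$, we obtain \eqref{weak:c}. Identity \eqref{weak:u} is trivial for $N\ge3$. For $N=2$, test the fluid equation with $\Pi_j\varphi$, which tends to $\varphi$ in $W^{2,2}(\Omega)\subset C^0(\Ob)$ uniformly in $t$. Then use $n_j\to n$ in $L^1(Q_T)$ and $u_j\otimes u_j\rightharpoonup u\otimes u$ in $L^2(Q_T)$.
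\end{proof}

From now on, $j\to\infty$ refers to this subsequence.

\subsection{The supersolution property}
\begin{lemma}\label{lm:grad}
Let $T>0$. Then $\nabla w_j\to\nabla w$ in measure on $Q_T$, and $c_j^\sigma\nabla w_j\to c^\sigma\nabla w$ in $L^2(Q_T)$ for every $\sigma>0$.
\end{lemma}
\begin{proof}
Subtract the equations for $c_i$ and $c_j$ and test with $c_i-c_j$. Since $|c_i-c_j|\le1$ and $\nabla\cdot u_i=0$,
\[
\int_{Q_T}|\nabla(c_i-c_j)|^2\le\frac12\|c_{0i}-c_{0j}\|_2^2+\int_{Q_T}|h_i-h_j|+\int_{Q_T}|u_i-u_j|\,|\nabla c_j|.
\]
The right-hand side tends to $0$ as $i,j\to\infty$. Thus $\nabla c_j\to\nabla c$ in $L^2(Q_T)$, and $\nabla w_j=\nabla c_j/c_j$ converges in measure because $c>0$ a.e. For every $a\in(0,1)$ we have
\[
c_j^\sigma|\nabla w_j|\le a^\sigma|\nabla w_j|+a^{-1}|\nabla c_j|.
\]
Hence $(c_j^{2\sigma}|\nabla w_j|^2)$ is uniformly integrable, and Vitali's theorem applies.
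\end{proof}

We now insert a small power of $c_j$ into \eqref{eq:v} and remove it after the limit has been taken.

\begin{lemma}\label{lm:super}
Inequality \eqref{weak:n} holds.
\end{lemma}
\begin{proof}
Fix $0\le\varphi\in C_c^\infty(\Ob\times[0,\infty))$. For $\theta\in(0,1)$ put
\[
z_j=v_j-\theta w_j\ge0,\qquad
\omega_j=e^{-\theta z_j}=(n_j+1)^{-\theta}c_j^{\theta^2}\in(0,1],\qquad
F_j=\frac{1-\omega_j}\theta.
\]
Define $\omega,F$ in the same way from $(n,c)$, and $F_0$ from $(n_0,c_0)$. By \eqref{eq:v} and \eqref{eq:w},
\[
z_{jt}+u_j\cdot\nabla z_j=\nabla\cdot(J_j-\theta\nabla w_j)+J_j\cdot\nabla v_j-\theta|\nabla w_j|^2+\theta h_j/c_j.
\]
Multiplying by $\omega_j$ and using $\nabla\omega_j=-\theta\omega_j\nabla z_j$, we find
\[
F_{jt}+u_j\cdot\nabla F_j=\nabla\cdot(\omega_jJ_j)+\omega_jJ_j\cdot\nabla v_j+\theta R_j,
\]
where
\[
R_j=-\nabla\cdot(\omega_j\nabla w_j)+\omega_j\big(\nabla z_j\cdot(J_j-\theta\nabla w_j)-|\nabla w_j|^2+h_j/c_j\big).
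\]
By Lemma~\ref{lm:apriori} and an integration by parts, $|\iint R_j\varphi|\le C$ with $C$ independent of both $j$ and $\theta$. Therefore
\begin{align*}
-\iint F_j(\varphi_t+u_j\cdot\nabla\varphi)-\io (F_j\varphi)(\cdot,0)
&\ge\iint\omega_j|\nabla v_j|^2\varphi-\iint\omega_j\nabla v_j\cdot\nabla\varphi\\
&\quad-\chi\iint\omega_j\frac{n_j}{n_j+1}\nabla w_j\cdot(\varphi\nabla v_j-\nabla\varphi)-C\theta.
\end{align*}

Let $j\to\infty$ with $\theta$ fixed. The functions $F_j$, $F_j(\cdot,0)$ and $\omega_j$ are uniformly bounded and converge a.e. So the left-hand side and the second integral on the right converge. The first integral on the right is lower semicontinuous, since $\sqrt{\omega_j\varphi}\,\nabla v_j\rightharpoonup\sqrt{\omega\varphi}\,\nabla v$ in $L^2$. In the third, $\omega_j\frac{n_j}{n_j+1}\nabla w_j$ is the product of $c_j^{\theta^2}\nabla w_j$ and a bounded, a.e.\ convergent factor. It converges strongly in $L^2$ by Lemma~\ref{lm:grad}, so this integral converges as well. We arrive at
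\[
-\iint F(\varphi_t+u\cdot\nabla\varphi)-\io F_0\varphi(\cdot,0)\ge\iint\omega J\cdot(\varphi\nabla v-\nabla\varphi)-C\theta.
\]

Now let $\theta\searrow0$. Then $\omega\to1$, $F\to v$ and $F_0\to v_0$ a.e. Also $0\le F\le v-w\in L^2(Q_T)$ for all $T$, and $0\le F_0\le v_0-w_0\in L^1(\Omega)$. Dominated convergence gives \eqref{weak:n}.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
By Lemmas~\ref{lm:limit} and~\ref{lm:super}, $(n,c,u)$ is a global generalized solution. If $u_0\equiv0$ and $\phi\equiv0$, then $u\equiv0$ by Lemma~\ref{lm:approx}.\qed

\section{Eventual smoothness and stabilization in planar domains}\label{sec:ev}
We keep the notation of Section~\ref{sec:ex} and add the hypotheses of Theorem~\ref{th2}.

\subsection{Decay of the dissipation}
The next lemma is the only place where $f'(0)=0$ is used. It enters through a splitting taken from \cite[Lemma~4.2]{Fuest}. Measuring $v_j$ and $w_j$ by $\E$, rather than by their integrals, turns \eqref{ddt:vw} into a damped inequality.

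\begin{lemma}\label{lm:decay}
We have $\iint nf(c)\le|\Omega|$ and
\[
\lim_{t\to\infty}\ \limsup_{j\to\infty}\int_{t-1}^{t+1}\D_j=0.
\]
\end{lemma}
\begin{proof}
The first claim follows from $\ddt\io c_j=-\io h_j$ and \eqref{conv:h}. Put
\[
y_j=|\Omega|\big(\E(v_j)+\chi^2\E(w_j)\big)+\frac1{4C_1}\|u_j\|_2^2.
\]
By Lemma~\ref{lm:TM} and Poincar\'e's inequality, $0\le y_j\le C\D_j$. Also $y_j(0)\le C$, since $\E(v_{0j})\le\ln(\ol n_0+1)$ and $\E(w_{0j})\le-\ln\delta$. As $\ol{e^{v_j}}$ is constant in time and $\ol{e^{w_j}}$ is nonincreasing, \eqref{ddt:vw} and \eqref{ddt:u} give
\[
y_j'+\frac14\|\nabla v_j\|_2^2+\frac{\chi^2}2\|\nabla w_j\|_2^2+\frac1{4C_1}\|\nabla u_j\|_2^2\le\chi^2\io\frac{h_j}{c_j}.
\]
Hence $y_j'+\mu y_j+\mu\D_j\le\chi^2\io h_j/c_j$ for some $\mu>0$ independent of $j$.

Given $\varepsilon>0$, choose $a>0$ with $g\le\varepsilon$ on $(0,a]$. Then $h_j/c_j\le\varepsilon n_j+h_j/a$. Integrating and using \eqref{conv:h}, we get
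\[
\mu\limsup_{j\to\infty}\int_0^te^{-\mu(t-s)}\D_j(s)\,\mathrm ds\le Ce^{-\mu t}+\frac{\chi^2m\varepsilon}\mu+\frac{\chi^2}a\int_0^te^{-\mu(t-s)}\io nf(c)\,\mathrm ds.
\]
The last term tends to $0$ as $t\to\infty$ by the first claim. Since $\varepsilon$ is arbitrary and $e^{-\mu(t-s)}\ge e^{-2\mu}$ for $s\in(t-2,t)$, the lemma follows.
\end{proof}

\subsection{A short-time estimate}
Set $U_j=(n_j-\ol n_0,\nabla w_j,u_j)$.

\begin{lemma}\label{lm:kato}
There are $\tau\in(0,1)$ and constants $K_q$, $q\in[2,\infty)$, with the following property. If $\D_j(t_0)\le\tau$ for some $j$ and $t_0\ge0$, then $\|U_j(t)\|_q\le K_q$ for all $t\in[t_0+\frac\tau2,t_0+\tau]$.
\end{lemma}
\begin{proof}
We omit the index $j$. By \eqref{jensen} applied to $2v$, and since $e^{\ol v}\le\ol{e^v}=\ol n_0+1$,
\[
\ol{(n-\ol n_0)^2}=\ol{e^{2v}}-\big(\ol{e^v}\big)^2\le(\ol n_0+1)^2\big(e^{4\Lambda\|\nabla v\|_2^2}-1\big).
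\]
So $\D(t_0)\le\tau<1$ implies $\|U(t_0)\|_2\le C\sqrt\tau$, with $C$ independent of $\tau$. Write the equations as
\begin{equation}\label{system}
n_t=\Delta n-\nabla\cdot H_1,\qquad w_t=\Delta w+H_2,\qquad u_t+Au=\Pi_j(H_3-\nabla\cdot H_4),
\end{equation}
where
\[
H_1=n(u+\chi\nabla w),\quad H_2=|\nabla w|^2-u\cdot\nabla w-h/c,\quad H_3=n\nabla\phi,\quad H_4=u\otimes u.
\]
Then $H_1\cdot\nu=0$ on $\partial\Omega$, and $\|H_i\|_2\le C(1+\|U\|_4^2)$ for each $i$.

Let $\gamma=\frac12-\frac1q$ and $0<s\le1$. The Neumann heat semigroup and the Stokes semigroup satisfy
\begin{gather*}
\|e^{s\Delta}\psi\|_q+\|e^{-sA}\Pi_j\psi\|_q\le Cs^{-\gamma}\|\psi\|_2,\qquad
\|\nabla e^{s\Delta}\psi\|_q\le Cs^{-\gamma}\|\nabla\psi\|_2,\\
\|e^{s\Delta}\nabla\cdot\psi\|_q+\|\nabla e^{s\Delta}\psi\|_q+\|e^{-sA}\Pi_j\nabla\cdot\psi\|_q\le Cs^{-\gamma-\frac12}\|\psi\|_2,
\end{gather*}
where $\psi\cdot\nu=0$ is assumed for $e^{s\Delta}\nabla\cdot\psi$. Indeed, the spectral theorem and elliptic regularity give these bounds in $L^2$ with $\gamma=0$ and in $W^{1,2}$ with $\gamma=\frac12$, uniformly in $j$. One then interpolates by $\|\cdot\|_q\le C\|\cdot\|_2^{1-2\gamma}\|\cdot\|_{W^{1,2}}^{2\gamma}$. Duhamel's formula now yields
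\begin{equation}\label{duhamel}
\|U(t_0+s)\|_q\le Cs^{-\gamma}\sqrt\tau+C\int_0^s(s-\sigma)^{-\gamma-\frac12}\big(1+\|U(t_0+\sigma)\|_4^2\big)\,\mathrm d\sigma.
\end{equation}

Take $q=4$ and let $X(s)=\max_{0\le\sigma\le s}\sigma^{1/4}\|U(t_0+\sigma)\|_4$. The quantity $s^{1/4}\int_0^s(s-\sigma)^{-3/4}\sigma^{-1/2}\,\mathrm d\sigma$ is a finite constant. So there is $K\ge1$, independent of $j,t_0,\tau$, such that
\[
X(s)\le K\big(\sqrt\tau+X(s)^2\big)\qquad\text{for }0\le s\le\tau.
\]
Choose $\tau$ with $\sqrt\tau=\frac1{8K^2}$. Then $X$ cannot take the value $\frac1{2K}$ on $[0,\tau]$. Since $X$ is continuous and $X(0)=0$, it stays below that value. Thus $\|U(t_0+\sigma)\|_4^2\le\sigma^{-1/2}$ for $0<\sigma\le\tau$. Inserting this into \eqref{duhamel} proves the claim for every $q$, because $\gamma+\frac12<1$.
\end{proof}

\subsection{Higher regularity}
We call a function \emph{eventually bounded in $Y$} if its $Y$-norms on $\Omega\times(t,t+1)$ are bounded for large $t$. We call it \emph{eventually H\"older} if this holds with $Y=C^{\alpha,\alpha/2}$ for some $\alpha\in(0,1)$.

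Let $\psi$ be a weak solution, for large times, of $\psi_t=\Delta\psi+H$ with homogeneous Neumann data, or of the Stokes system with force $H$ and homogeneous Dirichlet data. After a cut-off in time, the linear estimates of \cite[Chapter~IV]{LSU} and \cite{GS,Sol}, together with the embeddings in \cite[Lemma~II.3.3]{LSU}, give the following.
\begin{itemize}
\item[(a)] If $\psi$ and $H$ are eventually bounded in $L^r$, $1<r<\infty$, then $\psi$ is eventually bounded in $W_r^{2,1}$. Hence $\nabla\psi$ is eventually bounded in $L^{4r/(4-r)}$ if $r<4$, and $\psi,\nabla\psi$ are eventually H\"older if $r>4$.
\item[(b)] If $\psi$ and $H$ are eventually H\"older, then $\psi$ is eventually bounded in $C^{2+\alpha,1+\alpha/2}$ for some, possibly smaller, $\alpha>0$. In the Stokes case the pressure can be chosen in $C^{1,0}$.
\end{itemize}

\begin{lemma}\label{lm:reg}
For some $\alpha\in(0,1)$, the functions $n,c,u$ are eventually bounded in $C^{2+\alpha,1+\alpha/2}$. Together with some $P\in C^{1,0}$, they satisfy the first four lines of \eqref{prob} pointwise for large times.
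\end{lemma}
\begin{proof}
By Lemma~\ref{lm:decay} there is $t_1\ge1$ such that, for each $t\ge t_1$, we have $\int_{t-1}^{t+1}\D_j<\frac{\tau^2}2$ for all large $j$. For such $j$ and every $t'\in[t,t+1]$, the interval $(t'-\tau,t'-\frac\tau2)$ contains a time $t_0$ with $\D_j(t_0)\le\tau$. So $\|U_j(t')\|_q\le K_q$ by Lemma~\ref{lm:kato}.

By Lemmas~\ref{lm:limit} and~\ref{lm:grad}, $U_j\to U:=(n-\ol n_0,\nabla w,u)$ in measure. Hence $U_j\to U$ in $L^q(\Omega\times(t,t+1))$ for all $t\ge t_1$ and $q<\infty$, and $U$ is eventually bounded in every such $L^q$. Together with \eqref{conv:weak} and $\nabla n_j=(n_j+1)\nabla v_j$, this allows us to pass to the limit in the first two equations of \eqref{system}. So $n$ and $w$ solve them weakly for $t>t_1$, with
\[
H_1=n(u+\chi\nabla w),\qquad H_2=|\nabla w|^2-u\cdot\nabla w-ng(c).
\]

The function $\tilde w=w-\ol w$ solves the heat equation with source $H_2-\ol{H_2}$. By Poincar\'e's inequality and (a), it is eventually bounded in $W_q^{2,1}$ for all $q<\infty$. Consequently, each $\psi\in\{n,c,u\}$ solves the heat or Stokes equation with source $H=H_0-(b\cdot\nabla)\psi$, where $(b,H_0)$ equals
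\[
(u+\chi\nabla w,\,-\chi n\Delta w),\qquad(u,\,-nf(c)),\qquad(u,\,n\nabla\phi),
\]
respectively. In each case $\psi,b,H_0$ are eventually bounded in every $L^q$, $q<\infty$.

Next, $\nabla\psi$ is eventually bounded in $L^p$ for all $p<2$. This holds because $\nabla n=(n+1)\nabla v$ and $\nabla c=c\nabla w$, while $\nabla v$ and $\nabla u$ are eventually bounded in $L^2$ by Lemma~\ref{lm:decay}. One application of (a) extends the bound to all $p<4$, and a second to all $p<\infty$. A third shows that $\psi$ and $\nabla\psi$ are eventually H\"older.

The function $g(c)=g(e^w)$ is eventually H\"older too. Indeed, $s\mapsto g(e^s)$ has the bounded derivative $f'(e^s)-g(e^s)$ on $(-\infty,0]$, the function $\tilde w$ is eventually H\"older, and $\ddt\ol w=\ol{H_2}$ is bounded for large times. Thus (b) applies to $c$, $u$ and $\tilde w$. Then $\Delta w$ is eventually H\"older, so (b) applies to $n$ as well. Finally, $c=e^w$ is positive for large times because $w$ is continuous there.
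\end{proof}

\subsection{Proof of Theorem~\ref{th2}}
By Lemma~\ref{lm:reg}, only \eqref{stab} remains. Let $t_k\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $(n,c,u)(\cdot,t_k+\cdot)$ converges in $C^{2,1}(\Ob\times[0,1])$ to some $(n_\infty,c_\infty,u_\infty)$. Lemma~\ref{lm:decay} and \eqref{conv:weak} give
\[
\int_{t_k}^{t_k+1}\io\big(|\nabla v|^2+|\nabla u|^2+nf(c)\big)\to0.
\]
Hence $\nabla n_\infty=0$, $u_\infty=0$ and $n_\infty f(c_\infty)=0$. Since $n_j\to n$ in $L^1(Q_T)$ for all $T$, we have $\io n(\cdot,t)=m$ for large $t$. So $n_\infty=\ol n_0>0$, and then $c_\infty=0$ because $f>0$ on $(0,\infty)$. As the sequence $(t_k)$ was arbitrary, \eqref{stab} follows.\qed

\end{document}
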